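\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}\newcommand{\G}{\mathbb G}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{example}{Example}

\title[The asymptotic number of geodesics]{The asymptotic number of geodesics between two points of a contact sub-Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario and Rizzi proved that the number of geodesics from the origin to a generic point $(x,z)$ of a contact Carnot group lies between two multiples of $|z|/|x|^2$, up to additive constants. We show that it is asymptotic to $\kappa(x)|z|$ for an explicit function $\kappa$, which yields the optimal constants.

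On a general contact manifold only a lower bound in a blow-up limit was known. We prove the same asymptotic law for local geodesics wherever $z$ is small compared with the components of $x$. For a class that contains all three-dimensional and all strictly pseudoconvex CR structures, the law holds in measure without this restriction, and the nearby points of the Reeb orbit are reached by infinitely many local geodesics. A five-dimensional example shows that the restriction cannot be removed in general.

Finally, we prove that a generic point of any step-two Carnot group is reached by finitely many geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Two nearby points of a Riemannian manifold are joined by exactly one geodesic that stays close to them. Further geodesics, such as those given by Serre's theorem on a closed manifold, come from the global geometry. Serre's theorem has a contact sub-Riemannian counterpart \cite{BL}. In that setting, however, many geodesics already appear in a single chart, because a horizontal curve can gain height by making many small loops. Throughout, a geodesic is the projection of a normal extremal defined on $[0,1]$, and it is identified with its initial covector \cite{ABB}.

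\begin{example}[Heisenberg]
In the Heisenberg group, a point $(x,z)$ with $x\ne0$ is joined to the origin by $\frac8\pi|z|/|x|^2+O(1)$ geodesics. If $x=0$ and $z\neq 0$ there are infinitely many.
\end{example}

Lerario and Rizzi \cite{LR} extended this count, up to constant factors, to all contact Carnot groups, and deduced a lower bound on contact manifolds. Their results lead to the following question.
\begin{center}
\emph{What is the exact asymptotics, and where does it survive on a curved manifold?}
\end{center}

\subsection{Contact Carnot groups}
A contact Carnot group $\G$ is $\R^{2n}\times\R$ with the orthonormal frame
\begin{equation}\label{frame}
\hat f_i=\partial_{x_i}-\tfrac12(Ax)_i\,\partial_z,\qquad A=\diag(\al_1J,\dots,\al_kJ).
\end{equation}
Here $0<\al_1<\dots<\al_k$, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is the standard symplectic matrix of size $2n_j$ in the $j$-th block. We write $x=(x_1,\dots,x_k)$ accordingly, and put $\ux=\min_j|x_j|$. Let $\hat\nu(p)$ be the cardinality, and $\hat\beta(p)$ the total Betti number, of the set of geodesics from the origin to $p=(x,z)$. The two agree when $\ux>0$. The main result of \cite[Thms.~2 and 5]{LR} is
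\begin{equation}\label{LRbound}
C_1\frac{|z|}{|x|^2}+R_1\le\hat\beta(p)\le C_2\frac{|z|}{|x|^2}+R_2,
\end{equation}
with $C_2=8k\al_k/(\pi\al_1^2)$ and an explicit $C_1>0$.

Put $\vec\al=(\al_1,\dots,\al_k)$, $\Lambda_j=\frac{2\pi}{\al_j}\Z\setminus\{0\}$ and $\Lambda=\bigcup_j\Lambda_j$. We call the points of $\Lambda$ \emph{poles}, and the components of $\R\setminus\Lambda$ \emph{gaps}. For $x\ne0$ and $\varphi\in\T^k=(\R/2\pi\Z)^k$ define
\begin{equation}\label{kappa}
\Phi_x(\varphi)=\Big(\sum_{x_j\ne0}\frac{\al_j^2|x_j|^2}{\sin^2(\varphi_j/2)}\Big)^{-1},\qquad
\kappa(x)=\lim_{T\to\infty}\frac{16}{T}\sum_{\text{gaps }I\subset(0,T)}\ \sup_{\la\in I}\Phi_x(\la\vec\al).
\end{equation}

\begin{theorem}[The infinitesimal law]\label{t:carnot}
The limit $\kappa(x)$ exists. It is positive, continuous, homogeneous of degree $-2$ in $x$, and convex as a function of $(|x_1|^2,\dots,|x_k|^2)$. Uniformly in $x\neq0$,
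\[
\hat\beta(p)=(1+o(1))\,\kappa(x)|z|\qquad\text{as }|z|/|x|^2\to\infty .
\]
If all ratios $\al_i/\al_j$ are rational, then $\hat\beta(p)=\kappa(x)|z|+O(1)$ uniformly.
\end{theorem}

\begin{corollary}[Optimal constants]\label{c:opt}
Let $e_j$ be a unit vector in the $j$-th block, and put $C_1^*=\min_{|x|=1}\kappa(x)$ and $C_2^*=\max_j\kappa(e_j)$. The bounds \eqref{LRbound} hold, for suitable $R_1,R_2$, whenever $C_1<C_1^*$ and $C_2>C_2^*$. They fail, even on $\{\ux>0\}$, if $C_1>C_1^*$ or $C_2<C_2^*$. If the $\al_j$ are pairwise incommensurable, then
\[
C_2^*=\frac4\pi\,\frac{2\al_1+\al_2+\dots+\al_k}{\al_1^2}.
\]
\end{corollary}

\begin{example}
Let $\vec\al=(1,2)$ and $s=\sin^2(\la/2)$. Then $1/\Phi_x=|x|^2/s+|x_2|^2/(1-s)$, and all positive gaps have length $\pi$. Hence
\[
\hat\beta(p)=\frac{16}{\pi}\,\frac{|z|}{(|x|+|x_2|)^2}+O(1).
\]
The optimal constants are $4/\pi$ and $16/\pi$, against $1/\pi$ and $32/\pi$ in \cite{LR}.
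\end{example}

\subsection{Contact manifolds}
Let $M$ be a smooth contact sub-Riemannian manifold and $p_0\in M$. By Darboux's theorem and a linear change of variables, there are coordinates centred at $p_0$ in which fields of the form \eqref{frame} span the distribution $\mathcal D$ and are orthonormal at $p_0$. We call them a \emph{Darboux chart}. The group $\G$ is then the nilpotent approximation at $p_0$. Fix a small coordinate ball $U$, and let $\nu(p)$ be the number of \emph{local} geodesics from $p_0$ to $p$, that is, those contained in $U$.

Let $\delta_\e(x,z)=(\e x,\e^2z)$. It is shown in \cite[Thm.~7]{LR} that $\hat\nu(p)\le\liminf_{\e\to0}\nu(\delta_\e p)$ for generic $p$. No upper bound is given there, since geodesics might escape to infinity in the limit. We show that they do not, and we compare the two counts before taking any limit.

\begin{theorem}[Comparison with the nilpotent approximation]\label{t:comp}
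In any Darboux chart there are $C,\theta_0>0$ with the following property. If $\ux>0$ and $\theta:=(|x|^2+|z|)/\ux\le\theta_0$, then
\[
\hat\nu\big(x,(1-C\theta)z\big)\le\nu(p)\le\hat\nu\big(x,(1+C\theta)z\big).
\]
\end{theorem}

Thus $\nu(p)\sim\kappa(x)|z|$ as $\theta\to0$ and $|z|/|x|^2\to\infty$. Moreover $\theta$ is homogeneous of degree one under $\delta_\e$. So if $\ux>0$ and $p$ is a regular value of the exponential map of $\G$, then $\nu(\delta_\e p)=\hat\nu(p)$ for all small $\e$.

\subsection{The vertical direction}
Consider the contact form $\al=dz+\frac12Ax\cdot dx$. We call a Darboux chart a \emph{Reeb chart} if
\begin{itemize}
\item the singular values of $d\al|_{\mathcal D}$ with respect to the metric are constant near $p_0$;
\item $\al_i+\al_j\ne\al_l$ for all $i,j,l$.
\end{itemize}
The $z$-axis is the Reeb orbit of $\al$ through $p_0$. A Reeb chart exists whenever some contact form has these two properties. This is the case on every three-dimensional contact manifold, and on every strictly pseudoconvex CR manifold with its Levi metric, since there $k=1$ at all points.

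\begin{theorem}[The local law]\label{t:law}
The following hold in any Darboux chart.
\begin{enumerate}
\item[(a)] If $p\to p_0$ with $x\ne0$, $|z|/|x|^2\to\infty$ and $|z|/|x|\to0$, then
\[
\liminf\frac{\nu(p)}{\kappa(x)|z|}\ge1 .
\]
\item[(b)] If $r,s\to0$ with $s/r^2\to\infty$ and $s/r\to0$, then $\nu(p)/(\kappa(x)|z|)\to1$ in normalized Lebesgue measure on the cylinder $\{|x|\le r,\ |z|\le s\}$.
\end{enumerate}
In a Reeb chart, the conditions $|z|/|x|\to0$ and $s/r\to0$ can be dropped.
\end{theorem}

Part (a) involves no genericity assumption. Lerario and Rizzi found points $p\to p_0$ with $\nu(p)\to\infty$, but left open whether $\nu(p)$ can be infinite on a general manifold. In a Reeb chart it can.

\begin{theorem}[Infinitely many local geodesics]\label{t:inf}
In a Reeb chart, let $p\ne p_0$ be close to $p_0$. If $x=0$, there are arbitrarily long local geodesics to $p$, and so $\nu(p)=\infty$. If $x\ne0$, all local geodesics to $p$ have length at most $C(|x|+|z|/|x|)$. For almost every such $p$ they are finite in number.
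\end{theorem}

One would like the law to hold without restriction on every contact manifold, for a good choice of chart. This is false.

\begin{theorem}[Failure near the vertical]\label{t:ex}
On $\R^5$ near the origin, take the contact structure with orthonormal frame
\[
\partial_{x_1},\quad \partial_{y_1}+x_1\partial_z,\quad \partial_{x_2},\quad \partial_{y_2}+x_2(\partial_{y_1}+\partial_z).
\]
There is $c>0$ such that, for $0<s\le c$ and $0<d\le cs$,
\[
\nu\ge c\,s^2/d^3\quad\text{on}\quad\{|x_1|,|x_2|,|y_2|\le d,\ \ s\le y_1\le2s,\ \ s\le z-y_1\le2s\}.
\]
In particular $\nu=\infty$ on a two-dimensional sector. In every Darboux chart $(x',z')$, the conclusion of Theorem~\ref{t:law}(b) fails for cylinders of comparable radius and height, and no bound $\nu\le C|z'|/|x'|^2+R$ holds almost everywhere near the origin.
\end{theorem}

\subsection{Generic finiteness}
In a step-two Carnot group whose rank exceeds half its dimension, a generic point is reached by finitely many geodesics \cite{AGL}. The general question is recorded as open in \cite[Sec.~1]{LR}. We settle it in step two.

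\begin{theorem}[Finiteness in step two]\label{t:two}
In every step-two Carnot group, the exponential map is proper over the complement of a closed semialgebraic set of positive codimension. Hence the number of geodesics from the identity is finite and locally constant on an open set of full measure.
\end{theorem}

\subsection{Related work and remaining questions}
The explicit description of geodesics in $\G$, and the idea of counting them between consecutive poles, are taken from \cite{LR}. Expansions of the contact exponential map for a bounded number of turns are in \cite{Agr,Sac}. Sacchelli \cite{Sac} also points out the lack of a canonical Reeb direction in higher dimension. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} proved that in dimension three geodesics of large momentum spiral around Reeb orbits, and Colin de Verdi\`ere \cite{CdV} constructed closed geodesics near closed Reeb orbits. Our Proposition~\ref{p:approx}(II) is a multi-frequency spiralling estimate, obtained by classical averaging. Lemma~\ref{l:yom} is a simple case of Yomdin's method \cite{Yom}. Lemma~\ref{l:sph} follows Weinstein's treatment of clean Lagrangian intersections \cite{Wei}.

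We do not determine the size of the remainder in Theorem~\ref{t:carnot} for incommensurable $\al_j$. In a Reeb chart, outside the range of Theorem~\ref{t:comp}, our upper bound holds in measure only. When there is no Reeb chart, we give no general asymptotics for $|x|\lesssim|z|$.

\section{Preliminaries}

We write $\jb\la=\max(1,|\la|)$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the structure, the chart, and constants fixed earlier. For $p=(x,z)$ we put $\sigma=|x|^2+|z|$. The reflection that reverses the signs of $z$ and of the form $d\al$ preserves Darboux and Reeb charts, so we may assume $z\ge0$ when convenient.

\subsection{The exponential map of a contact Carnot group}
We recall \cite[Sec.~3]{LR}. The geodesic with covector $(u,\la)$ ends at
\[
\hat x=\int_0^1e^{-t\la A}u\,dt,\qquad \hat z=\sum_j\frac{\al_j\la-\sin\al_j\la}{2\al_j\la^2}|u_j|^2 .
\]
If $\la\in\Lambda_j$, then $\hat x_j=0$. If $\la\notin\Lambda$, then $u=K(\la)\hat x$ and $\hat z=G_{\hat x}(\la)$. Here $K$ has blocks $K_j=\frac{\al_j\la}2(\cot\frac{\al_j\la}2+J)$, and
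\[
G_x(\la)=\sum_{x_j\ne0}\gamma_j(\la)|x_j|^2,\qquad\gamma_j(\la)=\al_jg(\al_j\la),\qquad g(s)=\frac{s-\sin s}{8\sin^2(s/2)} .
\]
For $x\ne0$, the set of geodesics to $p$ is a disjoint union \cite[Thm.~22]{LR}. It has one point for each root of $G_x=z$. It also has one sphere of positive dimension for each pole $a$ at which $G_x$ is finite and $a(z-G_x(a))>0$.

Put $\tau_j(\la)=\min(1,\operatorname{dist}(\la,\Lambda_j))$ and $\la_1=\pi/\al_k$. For $i\le2$ we have
\begin{equation}\label{up}
\|K_j^{(i)}\|\lesssim\jb\la\tau_j^{-1-i},\qquad|\gamma_j^{(i)}|\lesssim\jb\la\tau_j^{-2-i}.
\end{equation}
Since $8g=-\frac d{ds}(2s\cot\frac s2)$, the partial fraction expansion of the cotangent gives
\[
g(s)=\pi\sum_{i\ge1}i\,\big[(s-2\pi i)^{-2}-(s+2\pi i)^{-2}\big].
\]
For $s>0$, every term of $g$ and of $g''$ is positive. Hence $\gamma_j$ is odd, it is positive and strictly convex on $(0,\infty)\setminus\Lambda_j$, and
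\begin{equation}\label{low}
\gamma_j\asymp\jb\la\tau_j^{-2},\quad\gamma_j''\asymp\jb\la\tau_j^{-4}\quad(\la\ge\la_1),\qquad\gamma_j'\asymp1\quad(|\la|\le\la_1).
\end{equation}

\subsection{The geodesic equations in a Darboux chart}
For a covector $\xi\cdot dx+\zeta\,dz$ at $q=(x,z)$, put $h=\xi-\frac12\zeta Ax$. The Hamiltonian is $H=\frac12B(q)h\cdot h$, where $B$ is smooth and symmetric and $B(0)=1$. Hamilton's equations read
\begin{equation}\label{ham}
\begin{aligned}
\dot x&=Bh,&\dot h_i&=-\zeta(ABh)_i-\tfrac12(\hat f_iB)h\cdot h,\\
\dot z&=-\tfrac12Ax\cdot Bh,\qquad&\dot\zeta&=-\tfrac12(\partial_zB)h\cdot h .
\end{aligned}
\end{equation}
Put $Y_i=\partial_{x_i}+\frac12(Ax)_i\partial_z$ and $\mathcal E=x\cdot\partial_x+2z\partial_z$. It follows that
\begin{align}
\tfrac d{dt}(h+\zeta Ax)_i&=-\tfrac12(Y_iB)h\cdot h,\label{mom}\\
\tfrac d{dt}(h\cdot x+2\zeta z)&=Bh\cdot h-\tfrac12(\mathcal EB)h\cdot h.\label{vir}
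\end{align}
We take $U$ so small that $\frac12\le B\le2$ and $\|\mathcal EB\|\le\frac12$ on $\overline U$. We also use the Gauss lemma: for geodesics from $p_0$, the energy and the final data satisfy
\begin{equation}\label{gauss}
dH=\xi\cdot dx+\zeta\,dz .
\end{equation}

\section{The count on contact Carnot groups}

Represent $\varphi\in\T^k$ by coordinates in $[0,2\pi)$, and put
\[
\Delta(\varphi)=\min_j\frac{2\pi-\varphi_j}{\al_j},\qquad\ell(\varphi)=\#\{j\mid\varphi_j=0\},\qquad\Phi^*_x(\varphi)=\sup_{0<s<\Delta(\varphi)}\Phi_x(\varphi+s\vec\al).
\]
The gap that starts at a pole $a>0$ has length $\Delta(a\vec\al)$, and the supremum of $\Phi_x$ on it is $\Phi_x^*(a\vec\al)$. The closure $\T_j$ of $\Lambda_j\vec\al$ is a subgroup of $\T^k$. Let $\mu_j$ be its Haar probability measure, and set $\mu=\sum_j\frac{\al_j}{2\pi}\ell^{-1}\mu_j$.

Call $f\ge0$ \emph{admissible} if it is bounded and each restriction $f|_{\T_j}$ is continuous $\mu_j$-almost everywhere. On $\T_j$, each coordinate $\varphi_i$ either is locally constant or vanishes only on a closed null set. Since $\Phi_x$ is continuous, the functions $\ell$, $\Delta$, $\Phi_x$ and $\Phi_x^*$ are admissible.

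\begin{lemma}\label{l:equi}
Let $f$ be admissible and $c\in\R$. As $T\to\infty$, both
\[
\frac1T\sum_{a\in\Lambda\cap(0,T)}f(a\vec\al)\qquad\text{and}\qquad\frac1T\,\#\{a\in\Lambda\mid0<a\le Tf(a\vec\al)+c\}
\]
tend to $\int f\,d\mu$.
\end{lemma}
\begin{proof}
A sum over $\Lambda$ equals the sum over all the $\Lambda_j$ with weights $1/\ell(a\vec\al)$. By Weyl's theorem, the points $(a/T,a\vec\al)$ with $0<a\in\Lambda_j$, each given mass $1/T$, equidistribute towards $\frac{\al_j}{2\pi}dt\otimes\mu_j$. Test this on $\ell^{-1}f\,\mathbf 1_{t<1}$ and on $\ell^{-1}\mathbf 1_{t\le f}$, which are continuous almost everywhere. To absorb $c$, compare with $\max(f\pm\e,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:carnot}]
By Lemma~\ref{l:equi}, $\kappa(x)=16\int\Phi_x^*\,d\mu>0$. Write $t_j=|x_j|^2$. For $0<s<\Delta(\varphi)$, the value $\Phi_x(\varphi+s\vec\al)$ is the reciprocal of a linear form in $t$ with positive coefficients. So $\Phi_x^*(\varphi)$ is convex, lower semicontinuous, non-increasing in each $t_j$, and homogeneous of degree $-1$ in $t$. It is also upper semicontinuous, because $t\ge(1-\e)t^0$ coordinatewise for $t$ near $t^0$. Since $\Phi_x\le(\al_1|x|)^{-2}$, dominated convergence gives the stated properties of $\kappa$.

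By dilation we may take $|x|=1$ and $z>0$. Consider an interval between consecutive singularities of $G_x$ in $(0,\infty)$. By strict convexity, the set $\{G_x<z\}$ in it is empty or an open interval. If this interval contains $i$ poles, it meets $i+1$ gaps, and it contributes two points and $i$ spheres, that is, $2(i+1)$ to $\hat\beta$. Before the first singularity there is one point fewer, and a tangency contributes one point. Summing over the gaps $I$ of $(0,\infty)\setminus\Lambda$, we get
\begin{equation}\label{gaps}
2\,\#\{I\mid\inf\nolimits_IG_x<z\}-1\le\hat\beta(p)\le2\,\#\{I\mid\inf\nolimits_IG_x\le z\}-1 .
\end{equation}

Next, $|8G_x(\la)\Phi_x(\la\vec\al)-\la|\le1/\al_1$, and the gaps have bounded length. So there is $c$, independent of $x$, such that the gap starting at $a$ is counted on the left of \eqref{gaps} if $a\le8z\Phi_x^*(a\vec\al)-c$, and is counted on the right only if $a\le8z\Phi_x^*(a\vec\al)+c$. By Lemma~\ref{l:equi}, both sides of \eqref{gaps} are asymptotic to $\kappa(x)z$ for each fixed $x\neq0$.

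Both sides are non-increasing in each $t_j$. Every $t$ close to $t^0$ lies between $(1-\e)t^0$ and $t^0+(\e,\dots,\e)$. Convergence at these two points, continuity of $\kappa$ and compactness of the simplex give uniformity.

If the ratios are rational, then $\Lambda\cup\{0\}$ and $\Phi_x^*(a\vec\al)$ have a common period $P$. Each of the finitely many classes of poles modulo $P$ contributes $8z\Phi_x^*/P+O(1)$ gaps. This gives the bounded remainder.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:opt}]
A convex function on a simplex attains its maximum at a vertex, so $C_2^*=\max_{|x|=1}\kappa$. By \eqref{gaps}, $\hat\beta$ is bounded where $|z|/|x|^2$ is. The first two claims now follow from Theorem~\ref{t:carnot} and the continuity of $\kappa$.

The function $\Phi_{e_j}(\la\vec\al)=\al_j^{-2}\sin^2(\al_j\la/2)$ is unimodal on each period. The sum of its suprema over the gaps of one period is therefore $\al_j^{-2}$ plus the sum of its values at the interior poles. In the incommensurable case, $\sin^2(\al_ja/2)$ has mean $\frac12$ on $\Lambda_i$ for $i\ne j$. Hence $\kappa(e_j)=\frac4\pi\al_j^{-2}(\al_j+\sum_i\al_i)$, which is largest for $j=1$.
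\end{proof}

\section{Contact sub-Riemannian manifolds}

\subsection{A priori bounds}

\begin{lemma}\label{l:apriori}
Let $\sigma$ be small. Every local geodesic to $p$, with covector $(u,\la)$, satisfies $|u|^2\lesssim\jb\la\sigma$ and $|\zeta(t)-\la|\lesssim\jb\la\sigma$. If $\sigma/|x|$ is also small, then $\jb\la\lesssim\sigma/|x|^2$.
\end{lemma}
\begin{proof}
Let $L=|u|$, so that $Bh\cdot h\equiv L^2$. Integrating \eqref{vir} gives $\frac12L^2\le\sqrt2L|x|+2|\zeta(1)z|$, whence $L^2\lesssim\jb{\zeta(1)}\sigma$. By \eqref{ham}, $|\zeta(t)-\zeta(1)|\lesssim L^2$. So $\jb{\zeta(1)}\asymp\jb\la$, and the first two bounds follow.

Integrating \eqref{mom} gives $|\zeta(1)||x|\lesssim L+L^2$. Therefore $\jb\la|x|\lesssim(\jb\la\sigma)^{1/2}+\jb\la\sigma$. If $\sigma/|x|$ is small, the last term can be absorbed on the left.
\end{proof}

\subsection{Approximation with many turns}
We use two ways of labelling geodesics by pairs $(u,\la)$. Each comes with an error function $\vartheta(m,\rho)$.
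\begin{enumerate}
\item[(I)] In any Darboux chart, $(u,\la)$ is the initial covector, and $\vartheta=m\rho$.
\item[(II)] In a Reeb chart, for geodesics along which $\zeta\ne0$, we set $\la=\int_0^1\zeta\,dt$ and $u=\la h(0)/\zeta(0)$, and $\vartheta=\rho+m\rho^2$. These labels are used only for $|\la|\ge1$.
\end{enumerate}
In $\G$ the two labels coincide. By Lemma~\ref{l:apriori}, for small $\sigma$, every local geodesic to $p$ with $|\zeta(0)|\ge2$ has a label (II). The bound $|u|^2\lesssim\jb\la\sigma$ holds for both labels.

\begin{proposition}\label{p:approx}
Fix $R\geq1$ and an integer $i$. Let $\la_0\in\R$, $m\asymp\jb{\la_0}$ and $\rho>0$, and suppose that $\vartheta=\vartheta(m,\rho)$ is small enough. For $|V|\le R$ and $|\la-\la_0|\le R$, there is exactly one geodesic with label $(m\rho V,\la)$. It stays in a region $|x|\lesssim\rho$, $|z|\lesssim m\rho^2$. Write its final data as
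\[
x=\rho X,\qquad z=m\rho^2Z,\qquad\xi=m\rho\,\Xi .
\]
Then the map $(V,\la)\mapsto(X,Z,\Xi)$ is bounded in $C^i$, and is $O(\vartheta)$-close in $C^i$ to the corresponding map of $\G$.
\end{proposition}

\begin{proof}
In both cases we reach a system $\dot y=\mathcal Ly+F(y)+F_1(y)$ on $[0,1]$ with the following properties. The linear part satisfies $\|e^{t\mathcal L}\|\lesssim1$ for $|t|\le1$. On bounded sets, $F=O(1)$ and $F_1=O(\vartheta)$ in $C^{i+1}$. Finally, $F_1=0$ is the system of $\G$, whose solutions are uniformly bounded. After conjugation by $e^{t\mathcal L}$, Gronwall's lemma shows that the two flows are $O(\vartheta)$-close in $C^i$.

\emph{Case} (I). Use the variables $X=x/\rho$, $Z=z/(m\rho^2)$, $V=h/(m\rho)$ and $\zeta-\la_0$. In them $B=1+O(\rho)$, because $m\rho^2\le\rho$. So \eqref{ham} becomes
\[
\dot X=mV+O(\vartheta),\quad\dot V=-\zeta AV+O(\vartheta),\quad\dot Z=-\tfrac12AX\cdot V+O(\vartheta),\quad\dot\zeta=O(\vartheta^2).
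\]
Take $\mathcal L(X,V)=(mV,-\la_0AV)$. Its exponential is bounded because $\|\int_0^te^{-s\la_0A}ds\|\lesssim1/m$. Finally, $\Xi=V+\frac{\zeta}{2m}AX$.

\emph{Case} (II). The singular values are constant, so there is a smooth orthonormal frame in which $d\al|_{\mathcal D}$ has its normal form. That is, there is a smooth matrix $S(q)$ with
\[
S(0)=1,\qquad B=SS^T,\qquad S^TAS=A .
\]
Put $w=S^Th/\zeta$, and use the time $s=\int\zeta\,dt$. Let $O_j$ denote a polynomial in $w$ with no terms of degree less than $j$, with coefficients smooth in $q$. By \eqref{ham},
\[
x'=Sw,\qquad z'=-\tfrac12Ax\cdot Sw,\qquad w'=-Aw+O_2,\qquad(\log|\zeta|)'=O_2 .
\]
The label $(u,\la)$ prescribes the initial value $w(0)=u/\la$ and the final time $s=\la$. The condition $\int_0^\la ds/\zeta=1$ then determines $\zeta(0)$.

We remove the quadratic terms. On quadratic maps $T(w)$, the operator $T\mapsto AT-dT(w)Aw$ has eigenvalues of the form $\sqrt{-1}\,(\pm\al_a\pm\al_b\pm\al_c)$. None of them is zero. So there is $\tilde w=w+O_2$ with $\tilde w'=-A\tilde w+O_3$.

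Next consider the guiding centre
\[
y=x+SA^{-1}w=A^{-1}(h+\zeta Ax)/\zeta .
\]
For any derivative $\partial$ in $q$ we have $(\partial B)h\cdot h=2\zeta^2Pw\cdot w$, where $P=S^{-1}\partial S$ satisfies $P^TA+AP=0$. By \eqref{mom} and \eqref{ham}, each component of $y'$ is therefore of the form $P(q)w\cdot w+O_3$ with $P^TA+AP=0$. For such a matrix $P$,
\[
(PA^{-1}w\cdot w)'=-Pw\cdot w+APA^{-1}w\cdot w+O_3=-2Pw\cdot w+O_3 .
\]
Hence there is $\tilde y=y+O_2$ with $\tilde y'=O_3$.

Put $\tilde y=\rho\tilde Y$, $\tilde w=\rho\tilde V$ and $z=m\rho^2Z$, and take $s/\la\in[0,1]$ as the new time. On bounded sets $S=1+O(\vartheta)$. So the map $(x/\rho,w/\rho,Z)\mapsto(\tilde Y,\tilde V,Z)$ is $O(\vartheta)$-close to the linear map that it equals in $\G$. The system becomes
\[
\dot{\tilde Y}=O(m\rho^2),\qquad\dot{\tilde V}=-\la A\tilde V+O(m\rho^2),\qquad\dot Z=-\tfrac\la{2m}(A\tilde Y-\tilde V)\cdot\tilde V+O(\vartheta).
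\]
This has the required form, with $\mathcal L\tilde V=-\la_0A\tilde V$ and with $\la-\la_0$ as an extra constant variable. Finally, $\log(\zeta/\zeta(0))=O(m\rho^2)$ in $C^i$. Hence $\zeta=\la(1+O(\vartheta))$, and the estimate for $\xi=\zeta(S^{-T}w+\frac12Ax)$ follows.
\end{proof}

In a Reeb chart, the choice $m=\jb\la$ and $\rho=(\sigma/m)^{1/2}$ gives $\vartheta\lesssim\sqrt\sigma$ for every $\la$. So the proposition applies to all local geodesics to $p$, with labels (I) when $|\zeta(0)|<2$. It gives $|x|\lesssim\rho$. Thus
\begin{equation}\label{reebbound}
\jb\la\lesssim\sigma/|x|^2\qquad\text{in a Reeb chart, for all small }\sigma .
\end{equation}

\section{Upper bounds and comparison}

\subsection{Counting in one gap}

\begin{lemma}\label{l:gap}
Let $\sigma$ be small and $\ux>0$. Let $I$ be a gap, contained in $\{|\la|\ge1\}$ if labels {\rm(II)} are used. Put
\[
m=\inf\nolimits_I\jb\la,\qquad\bar\rho=(\sigma/m)^{1/2},\qquad\theta=\vartheta(m,\bar\rho)\,\bar\rho/\ux .
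\]
Suppose that $|x|\lesssim\bar\rho$ and that $\theta$ is small enough. Then the number of local geodesics to $p$ with $\la\in\overline I$ lies between the numbers of roots in $I$ of $G_x=(1-C\theta)z$ and of $G_x=(1+C\theta)z$.
\end{lemma}

\begin{proof}
Note that $\vartheta(m,\bar\rho)\lesssim\theta$. Write the endpoint of the geodesic labelled $(u,\la)$ as $(\hat x+e,\hat z+e_0)$.

\emph{Localization.} A local geodesic to $p$ has $|u|\lesssim m\bar\rho$. By Proposition~\ref{p:approx}, $|e|\lesssim\theta\ux$ and $|e_0|\lesssim\theta\sigma$. So $y=\hat x(u,\la)$ satisfies $|y_j|=(1+O(\theta))|x_j|$ for every $j$. This excludes $\la\in\Lambda$, and gives $G_x(\la)=(1+O(\theta))(z-e_0)$. Hence $\la$ lies in
\[
I'=\{\la\in I\mid|G_x(\la)|\le2\sigma\},
\]
which is a compact interval or is empty.

\emph{Reduction to one variable.} For $\la\in I'$ define $\tau$, $\rho$, $\omega$ and $W$ by
\[
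\tau=\min_j\tau_j,\qquad\rho^2=\sum_j\frac{|x_j|^2}{\tau_j^2},\qquad\rho^2\omega^2=\sum_j\frac{|x_j|^2}{\tau_j^4},\qquad W=m\rho^2 .
\]
Then $1\le\omega\le1/\tau$. By \eqref{low}, $W\lesssim|x|^2+|G_x|\lesssim\sigma$, so $\rho\lesssim\bar\rho$. Let $\vartheta=\vartheta(m,\rho)$. Since $\ux/\tau\le\rho$,
\begin{equation}\label{key}
\vartheta/\tau\le\vartheta\rho/\ux\lesssim\theta .
\end{equation}
For $|u|\lesssim m\rho$ and $|a|+b\le2$, Proposition~\ref{p:approx} gives
\[
|\partial_u^a\partial_\la^be|\lesssim\vartheta\rho\,(m\rho)^{-|a|},\qquad|\partial_u^a\partial_\la^be_0|\lesssim\vartheta W(m\rho)^{-|a|}.
\]
For $|y-x|\le\ux/2$, \eqref{up} gives $|Ky|\lesssim m\rho$, $|K'y|\lesssim m\rho\omega$ and $|K''y|\lesssim m\rho\omega/\tau$. By \eqref{key}, the map $y\mapsto x-e(Ky,\la)$ is a contraction of this ball. Let $y(\la)$ be its fixed point, and put $u(\la)=K(\la)y(\la)$. Then $|y-x|\lesssim\theta\ux$. The geodesics to be counted correspond bijectively to the roots in $I'$ of
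\[
\tilde G(\la):=G_{y(\la)}(\la)+e_0(u(\la),\la)=z .
\]

\emph{Derivatives.} Differentiating $y=x-e(u,\la)$ and $u=Ky$ gives
\[
|y'|\lesssim\vartheta\rho+\vartheta|u'|/m,\qquad|u'|\lesssim m\rho\omega+m|y'|/\tau .
\]
By \eqref{key}, $|u'|\lesssim m\rho\omega$ and $|y'|\lesssim\vartheta\rho\omega\lesssim\theta\tau\rho\omega$. Differentiating again,
\[
|y''|\lesssim\vartheta\rho\omega^2+\vartheta|u''|/m,\qquad|u''|\lesssim m\rho\omega/\tau+m|y'|/\tau^2+m|y''|/\tau .
\]
So $|u''|\lesssim m\rho\omega/\tau$ and $|y''|\lesssim\theta\rho\omega$.

The difference $\tilde G''-G_x''$ is a sum of terms bounded by
\[
|\gamma_j''|\,\big||y_j|^2-|x_j|^2\big|,\quad|\gamma_j'||y_j||y'|,\quad|\gamma_j||y'|^2,\quad|\gamma_j||y_j||y''|,\quad\big|\tfrac{d^2}{d\la^2}e_0\big| .
\]
We have $|y_j|\lesssim\tau_j^2\rho\omega$, and the last term is $O(\vartheta W\omega/\tau)$. By \eqref{up} and \eqref{key}, each term is $O(\theta W\omega^2)$. In the same way, $\tilde G'-G_x'=O(\theta W\omega)$ and $\tilde G-G_x=O(\theta W)$.

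Now use \eqref{low}. For $|\la|\ge\la_1$ we have $|G_x|\asymp W$ and $|G_x''|\asymp W\omega^2$. For $|\la|\le\la_1$ we have $G_x'\asymp|x|^2\asymp W\omega$. So on $I'$,
\begin{gather*}
\tilde G=(1+O(\theta))G_x,\quad\tilde G''=(1+O(\theta))G_x''\qquad(|\la|\ge\la_1),\\
\tilde G'>0\qquad(|\la|\le\la_1).
\end{gather*}

\emph{Counting.} At the ends of $I'$, $\tilde G$ has the sign of $\la$ and $|\tilde G|>\sigma\ge|z|$. If $0\in I$, then $\tilde G$ is increasing on $I'$; beyond $\pm\la_1$ this follows from convexity or concavity. So there is exactly one root, as for $G_x$. If $0\notin I$, then $|\tilde G|$ is strictly convex and $\min|\tilde G|=(1+O(\theta))\min|G_x|$. The numbers of roots of $\tilde G$ and of $G_x$ are $0$, $1$ or $2$, according to the position of the level relative to these minima. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
We have $|x|\le\theta$ and $\sigma\le\theta|x|$, so Lemma~\ref{l:apriori} applies in full. With labels (I), the quantity $\theta$ of Lemma~\ref{l:gap} equals $\sigma/\ux$ for every gap. If $C_0$ is large, the gaps with $m>C_0\sigma/|x|^2$ carry no local geodesic, and $|G_x|>2\sigma$ on them by \eqref{low}. Sum Lemma~\ref{l:gap} over the other gaps.
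\end{proof}

\subsection{Geodesics with few turns}
In a Reeb chart, Lemma~\ref{l:gap} may fail for the first gaps. We control these on average. Let $D=2n+1$.

\begin{lemma}\label{l:yom}
Let $f$ map a fixed cube of $\R^D$ to $\R^D$, with $\|f\|_{C^{D^2+1}}\lesssim1$. The mean number of preimages of the points of a cube $Q$ of side $\delta\le1$ is $O(1/\delta)$.
\end{lemma}
\begin{proof}
Cut the domain into $O(1/\delta)$ cubes $Q'$ of side $\asymp\delta^{1/D}$. On each of them, the Taylor polynomial $P$ of degree $D^2$ satisfies $|f-P|\lesssim\delta$ and $|\det df-\det dP|\lesssim\delta^D$. So $P$ maps $Q'\cap f^{-1}(Q)$ into a cube of side $O(\delta)$. By B\'ezout's theorem, each point has a bounded number of non-degenerate preimages under $P$. The area formula, applied to $P$, gives
\[
\int_{Q'\cap f^{-1}(Q)}|\det df|\lesssim\delta^D .
\]
Sum over $Q'$ and apply the area formula to $f$.
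\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}(b)]
Put $N=s/r^2$ and fix a small $\e$. Discard the points with $\ux<\e r$ or $|z|<\e^{1/8}s$, which form a fraction $O(\e^{1/8})$ of the cylinder. On the rest, $\kappa(x)|z|\gtrsim\e^{1/8}N$, and Theorem~\ref{t:carnot} gives $\hat\nu(x,(1+o(1))z)\sim\kappa(x)|z|$. If $s/r\to0$, Theorem~\ref{t:comp} finishes the proof.

In a Reeb chart, use labels (II), except when $|\zeta(0)|<2$. The gaps with $m\gtrsim\e N$ have $\bar\rho\lesssim r/\sqrt\e$, hence $\theta\lesssim\e^{-3/2}\sqrt s\to0$. By Lemma~\ref{l:gap} and \eqref{reebbound},
\[
\nu(p)=(1+o(1))\kappa(x)|z|+O(\e N)+O(\nu_\e(p)),
\]
where $\nu_\e$ counts the local geodesics with $|\la|\le\e N$.

Consider a unit interval of values of $\la$ with $\jb\la\asymp m\le\e N$, and apply Proposition~\ref{p:approx} with $\rho=(s/m)^{1/2}$. The cylinder becomes $\{|X|\le\delta,\ |Z|\le1\}$, where $\delta=(m/N)^{1/2}$. Cover it by $O(1/\delta)$ cubes of side $\delta$. By Lemma~\ref{l:yom}, the interval contributes $O((N/m)^{1/2})$ to the mean of $\nu_\e$. Summing over the intervals, this mean is $O(\sqrt\e N)$. By Markov's inequality, $\nu_\e\le\e^{1/4}N$ outside a fraction $O(\e^{1/4})$ of the cylinder. Let $\e\to0$.
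\end{proof}

\section{Lower bounds}

Let $a$ be a large positive pole, and take $\la_0=m=a$ in Proposition~\ref{p:approx}. Up to an error $O(\vartheta+1/a)$ in $C^2$, the rescaled map is
\begin{equation}\label{model}
X=A^{-1}(1-e^{-\la A})V,\qquad Z=\tfrac12|V|^2,\qquad\Xi=\tfrac12(1+e^{-\la A})V .
\end{equation}
In this model $Z=1/(8\Phi_X(\la\vec\al))$ when $\la\notin\Lambda$.

\subsection{Persistence of the critical spheres}
Write $V=V'+V''$, where $V'$ collects the blocks $j$ with $a\in\Lambda_j$, and split $X$ and $\Xi$ in the same way.

\begin{lemma}\label{l:sph}
For every $\e>0$ there is $\delta>0$ with the following property. Let $a>1/\delta$ be a pole at distance at least $\e$ from all other poles, and let $\vartheta(a,\rho)\le\delta$. Given $(X_*,Z_*)$, put $V''_*=(1-e^{-aA})^{-1}AX''_*$, and suppose that
\[
|X_*'|\le\delta,\qquad Z_*\le1/\e,\qquad Z_*-\tfrac12|V_*''|^2\ge\e .
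\]
Then the point $(\rho X_*,a\rho^2Z_*)$ is reached by at least two local geodesics with $|\la-a|<\e$.
\end{lemma}
\begin{proof}
Consider the equations
\[
X''=X_*'',\qquad Z=Z_*,\qquad(X'-X_*')\cdot V'=0 .
\]
For the model \eqref{model} with $X_*'=0$, they are solved by the sphere
\[
\la=a,\qquad V''=V_*'',\qquad|V'|^2=2Z_*-|V_*''|^2 .
\]
At $\la=a$ we have $X'\equiv0$ and $\partial_\la X'=V'$. Also $\partial X''/\partial V''$ is invertible and $\partial Z/\partial|V'|\ne0$. So, for each direction of $V'$, the Jacobian with respect to $(\la,V'',|V'|)$ is triangular and invertible, with bounds depending only on $\e$. For small $\delta$, the implicit function theorem shows that the true equations define a manifold $\mathcal N$ that is $C^1$-close to this sphere.

On $\mathcal N$ consider $\Psi=H-\xi\cdot(x-\rho X_*)$, where $x$ and $\xi$ are the final data. Since $z$ and $X''$ are constant on $\mathcal N$, \eqref{gauss} gives
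\[
d\Psi=-a\rho^2\,(X'-X_*')\cdot d\Xi' .
\]
On the model sphere $\Xi'=V'$. So $d\Xi'$ maps each tangent space of $\mathcal N$ onto a hyperplane close to $V'^\perp$. At a critical point of $\Psi$, the vector $X'-X_*'$ is orthogonal both to this hyperplane and to $V'$, and hence vanishes. The sphere $\mathcal N$ has positive dimension, so $\Psi$ has at least two critical points.
\end{proof}

Since $\Delta>0$ everywhere, Lemma~\ref{l:equi} shows that the upper density of the gaps shorter than $\e$ tends to $0$ with $\e$.

\begin{proof}[Proof of Theorem~\ref{t:inf}]
Let $p=(0,z)$ with $z>0$. Fix $\e$ so that infinitely many poles are at distance at least $\e$ from all the others. Use labels (II) with $\rho=(z/a)^{1/2}$, so that $\vartheta=\rho+z$. If $z<\delta/2$, Lemma~\ref{l:sph} applies to all large such poles, with $X_*=0$ and $Z_*=1$. The resulting geodesics have length $\asymp(az)^{1/2}\to\infty$.

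Now let $x\ne0$. By \eqref{reebbound} and Lemma~\ref{l:apriori}, the covectors of the local geodesics to $p$ are bounded, and the lengths are $O(\sigma/|x|)$. By Proposition~\ref{p:approx}, these geodesics lie in a compact subset of $U$. So their covectors form a compact set. This set is finite when $p$ is a regular value of the exponential map, and Sard's theorem concludes the proof.
\end{proof}

\subsection{The asymptotic lower bound}

\begin{proof}[Proof of Theorem~\ref{t:law}(a)]
Take a sequence with $z>0$ and $N=z/|x|^2\to\infty$. Passing to a subsequence, assume that $x/|x|\to\bar x$. It suffices to find $(\kappa(\bar x)-o(1))N$ geodesics. We take $\rho=|x|$ and consider only $\la\lesssim N$. Then $\vartheta\lesssim z/|x|$ for labels (I), and $\vartheta\lesssim|x|+z$ for labels (II). In either case $\vartheta\to0$. Near a pole $a$, the target is $X_*=x/|x|$, $Z_*=N/a$.

Put $\psi(\la)=8N\Phi_{\bar x}(\la\vec\al)/\la$, and fix a small $\e$. Call a gap $(a,b)$ \emph{good} if
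\begin{itemize}
\item $a\ge\e N$, and the gap and its two neighbours have length at least $\e$;
\item $\sup_{(a,b)}\psi\ge1+\e$;
\item $|\psi-1|\ge\e$ at both $a$ and $b$.
\end{itemize}
The second condition forces $a\lesssim N$. By Lemma~\ref{l:equi} applied to $\Phi^*_{\bar x}$, it holds for at least $(\frac{\kappa(\bar x)}{2(1+\e)}-o(1))N$ gaps. By the same lemma applied to multiples of $\Phi_{\bar x}$, only $O(\e N)$ poles have $|\psi-1|<\e$. Short gaps have small density. So there are at least $(\frac12\kappa(\bar x)-\eta(\e)-o(1))N$ good gaps, where $\eta(\e)\to0$ as $\e\to0$.

On $\{\la\ge\e N\}$, the function $\psi$ has a modulus of continuity independent of $N$. Choose $\e'<\e/4$ so that $\psi$ varies by less than $\e/4$ over distances at most $\e'$. In a good gap pick $c\in[a+\e',b-\e']$ with $\psi(c)\ge1+\e/2$. We examine the endpoint $a$; the endpoint $b$ is treated in the same way.

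Suppose that $\psi(a)\le1-\e$. On $[a+\e',c]$, the matrix $1-e^{-\la A}$ has a uniformly bounded inverse. So, by the contraction principle, the equation $X(V,\la)=X_*$ has a bounded continuous solution $V(\la)$. Along it $Z=Z_*/\psi(\la)+o(1)$. Hence $Z-Z_*$ changes sign, and there is a geodesic to $p$ with $\la\in(a+\e',c)$.

Suppose instead that $\psi(a)\ge1+\e$. Then $\Phi_{\bar x}(a\vec\al)>0$, so $\bar x'=0$ and $X_*'\to0$. Moreover
\[
Z_*-\tfrac12|V_*''|^2=Z_*\big(1-1/\psi(a)\big)+o(1)\gtrsim\e .
\]
Lemma~\ref{l:sph}, applied with a parameter much smaller than $\e'$, gives two geodesics to $p$ with $|\la-a|<\e'$.

A pole is an endpoint of only two gaps, and all the geodesics found are distinct. So there are at least two geodesics per good gap. Let $\e\to0$.
\end{proof}

\section{A manifold on which the law fails near the vertical}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
The frame spans the kernel of $dz-x_1dy_1-x_2(1-x_1)dy_2$, which is a contact form near the origin. The Hamiltonian is
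\[
H=\tfrac12\big(\xi_1^2+(\eta_1+\zeta x_1)^2+\xi_2^2+(\eta_2+\zeta_2x_2)^2\big),\qquad\zeta_2=\zeta+\eta_1,
\]
and $\eta_1$, $\eta_2$, $\zeta$ are constants of motion. So the two pairs of controls are those of Heisenberg geodesics with covectors $(u_1,\zeta)$ and $(u_2,\zeta_2)$, where $u_i=(\xi_i(0),\eta_i)$.

Let $(x_1,w)$ and $(x_2,y_2)$ be the corresponding plane curves. Put $z_1=\int x_1\,dw$ and $z_2=\int x_2\,dy_2$. Then $y_1=w+z_2$ and $z=z_1+z_2$. For $\zeta,\zeta_2\notin2\pi\Z$, the endpoint conditions become
\begin{gather}
g(\zeta)(x_1^2+w^2)+\tfrac12x_1w-w=z-y_1,\label{e1}\\
\zeta_2=\zeta+\tfrac\zeta2\big(w\cot\tfrac\zeta2-x_1\big),\label{e2}\\
g(\zeta_2)(x_2^2+y_2^2)+\tfrac12x_2y_2=y_1-w.\label{e3}
\end{gather}

Fix a small $c_0$, and then take $c$ much smaller. Let $i$ be an integer in $[c_0s/d^2,2c_0s/d^2]$, so that the product $is$ is large. Let $\zeta$ run over $[2\pi i+\frac\pi2,2\pi i+\frac{3\pi}2]$. There $g(\zeta)\asymp i$ and $g(\zeta)x_1^2\le s/2$. So \eqref{e1} has a continuous positive root $w(\zeta)\asymp(s/i)^{1/2}$, and $w\le s/4$.

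By \eqref{e2}, $\zeta_2\asymp i$. Since $\cot\frac\zeta2$ goes from $1$ to $-1$, the values of $\zeta_2$ at the two ends differ by $\gtrsim(is)^{1/2}$. Hence $\zeta_2$ sweeps $\gtrsim s/d$ intervals of the form $[(2j-1)\pi,2j\pi]$.

At $\zeta_2=(2j-1)\pi$, the left side of \eqref{e3} is $O(c_0s)$, while the right side is at least $3s/4$. If $(x_2,y_2)\ne0$, the left side tends to $+\infty$ as $\zeta_2\to2j\pi$, so each swept interval yields a solution. If $(x_2,y_2)=0$, take instead $\zeta_2=2j\pi$ and $|u_2|^2=2\zeta_2(y_1-w)$.

Different pairs $(i,j)$ give different geodesics, and there are $\gtrsim s^2/d^3$ pairs. These geodesics have $|u_1|^2,|u_2|^2\lesssim is$. So they stay in a ball of radius $O(s)$ and are local. Letting $d\to0$ gives $\nu=\infty$ on the sector.

Finally, let $(x',z')$ be any Darboux chart and take $d=\e s$. On the box in the statement, $|x'|,|z'|\lesssim s$. Since $\partial_{y_1}$ is horizontal at the origin, $|x'|\gtrsim s$ on at least half of the box, uniformly in $\e$. On that half, which has volume $\gtrsim\e^3s^5$,
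\[
\nu\gtrsim\e^{-3}s^{-1}\gtrsim\e^{-3}|z'|/|x'|^2 .
\]
Fixing a small $\e$ and letting $s\to0$ proves the last two assertions.
\end{proof}

\section{Step-two Carnot groups}

A step-two Carnot group is $\R^d\times\R^l$, with its structure given by an injective linear map $\la\mapsto A_\la$ from $\R^l$ to $\mathfrak{so}(d)$. The geodesic with covector $(u,\la)$ satisfies \cite{AGL}
\[
\dot x=v=e^{-tA_\la}u,\qquad\mu\cdot z(1)=-\frac12\int_0^1A_\mu x(t)\cdot v(t)\,dt\quad(\mu\in\R^l).
\]
These equations are not semialgebraic, so we replace them by algebraic consequences.

We use Puiseux's theorem with parameters \cite{Paw}, in the following form. Take finitely many semialgebraic functions on $O\times(0,1)$, with $O$ open and non-empty. Shrink $O$ and replace $t$ by a suitable power of $t$. Then, for small $t$, each function is either identically zero or of the form $t^b\phi(p,t)$, where $b\in\Z$ and $\phi$ is analytic and nowhere zero on $O\times(-t_0,t_0)$.

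\begin{proof}[Proof of Theorem~\ref{t:two}]
\emph{An algebraic relaxation.} Consider a geodesic ending at $(x,z)$, and put
\[
A=A_\la,\quad\Gamma=\int_0^1vv^T,\quad\bar v=\tfrac12(u+v(1)),\quad Z=\int_0^1x(t)v^T-\tfrac12xx^T .
\]
Then $Z$ is skew-symmetric and $\mu\cdot z=-\frac12\tr(A_\mu Z)$. Since $Ax(t)=u-v(t)$, we have $AZ=\bar vx^T-\Gamma$. Hence, for all $\mu$ and all matrices $Q$,
\begin{equation}\label{relax}
A_\mu=QA+AQ^T\quad\Longrightarrow\quad\mu\cdot z=\tr(Q\Gamma)-Q\bar v\cdot x .
\end{equation}
Moreover $\tr\Gamma=|u|^2$, and
\begin{equation}\label{relax2}
\Gamma=\Gamma^T\ge0,\qquad|\bar v|^2\le\tr\Gamma,\qquad|Ax|^2\le4\tr\Gamma .
\end{equation}
Let $\mathcal S$ be the semialgebraic set of all $(x,z,\la,\Gamma,\bar v)$ that satisfy \eqref{relax} and \eqref{relax2}. Taking $Q=\frac12$ and $\mu=\la$ shows that on $\mathcal S$
\begin{equation}\label{trace}
\tr\Gamma\lesssim|x|^2+|\la||z| .
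\end{equation}

Let $\mathcal Z$ be the set of limits of $(x,z)$ along sequences in $\mathcal S$ with $|\la|\to\infty$. It is closed and semialgebraic. By \eqref{trace}, the exponential map is proper over its complement. It remains to show that $\mathcal Z$ has empty interior. The last assertion then follows from Sard's theorem and the inverse function theorem.

\emph{Expansion at infinity.} Suppose that $\mathcal Z$ contains an open set $O$. For $p\in O$ and $t\in(0,1)$, choose semialgebraically a point of $\mathcal S$ with $|(x,z)-p|\le t$ and $|\la|\ge1/t$. Choose also a decomposition
\[
A=R\diag(\al_1J,\al_2J,\dots)R^T,
\]
with $R$ orthogonal, $2\times2$ blocks $J$, and a final zero if $d$ is odd. In this proof the $\al_j\ge0$ are in decreasing order. Let $\Pi_j$ be the orthogonal projection onto the $j$-th invariant plane.

Apply Puiseux's theorem to all these data, and discard the $\al_j$ that vanish identically. Then
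\[
\la=t^{-a}(\la^0(p)+O(t)),\qquad\al_j=t^{-a_j}(\al^0_j(p)+O(t)),
\]
with $a\ge1$, $a_j\le a$, $\la^0\ne0$ and $\al_j^0>0$. Let $j=1,\dots,k$ be the indices with $a_j=a$. The corresponding $\al_j^0$ are the nonzero singular values of $A_{\la^0}$, which has rank $2k\ge2$. By \eqref{trace} and \eqref{relax2}, $\tr\Gamma=O(t^{-a})$ and $|\bar v|,|Ax|=O(t^{-a/2})$. Writing $p=(x,z)$ from now on, we get
\begin{equation}\label{ker}
A_{\la^0(p)}\,x=0 .
\end{equation}

Let $\partial$ be either $t\partial_t$ or a partial derivative in $p$. Then $A_{\partial\la}=QA+AQ^T$, where
\[
Q=(\partial R)R^T+\frac12\sum_j\frac{\partial\al_j}{\al_j}\Pi_j .
\]
This matrix is bounded as $t\to0$. Its first term is skew-symmetric, so it does not contribute to $\tr(Q\Gamma)$. Put $E_j=\lim_{t\to0}\frac12t^a\tr(\Pi_j\Gamma)\ge0$.

Multiply \eqref{relax} by $t^a$ and let $t\to0$. The choice $\mu=\la$, $Q=\frac12\sum_j\Pi_j$ gives $\la^0\cdot z=\sum_jE_j$. The choice $\partial=t\partial_t$ gives $a\,\la^0\cdot z=\sum_ja_jE_j$. Hence $\sum_j(a-a_j)E_j=0$, and so $E_j=0$ for $j>k$. The derivatives in $p$ now give an identity of one-forms on $O$:
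\begin{equation}\label{forms}
z\cdot d\la^0=\sum_{j=1}^kE_j\,d\log\al^0_j .
\end{equation}

\emph{Dimension count.} Shrink $O$ so that $\la^0$ is a submersion onto a submanifold $\Sigma\subset\R^l$, of dimension $s$ say. The $\al_j^0$ with $j\le k$ descend to smooth functions on $\Sigma$. A fibre of $\la^0$ has dimension $d+l-s$.

On such a fibre, \eqref{ker} confines $x$ to a subspace of dimension $d-2k$. By \eqref{forms}, the restriction of $z$ to the tangent space of $\Sigma$ lies in the span of $k$ fixed covectors. This confines $z$ to a subspace of dimension at most $l-s+k$. So the fibre has dimension at most $d+l-s-k$. Since $k\ge1$, this is a contradiction.
\end{proof}

\end{document}
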